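\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\alg}{\operatorname{alg}}

\begin{document}
\title{Rational dilation up to similarity and analytic capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A25 (Primary), 30C85, 46J10, 46L07, 47A20 (Secondary)}
\keywords{dilations, spectral sets, infinitely connected domains, analytic capacity, completely bounded maps, test functions}

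\begin{abstract}
Rational dilation holds up to similarity on a compact set $X\subset\C$ if every operator with $X$ as a spectral set is similar to one with a normal boundary dilation. We show that this property forces a uniform divergence of Melnikov's series for $X$. Conversely, uniform divergence implies the property for every $X$ without cracks, with a similarity constant independent of the number of holes. This characterizes the property among closures of uniform domains of arbitrary connectivity. For nowhere dense sets the property is equivalent to $R(X)=C(X)$. Pisier's polynomially bounded operator is used to show that the hypothesis on cracks cannot be dropped.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a nonempty compact subset of $\C$, let $E=\C\setminus X$, and let $R(X)$ be the closure in $C(X)$ of the rational functions with poles in $E$.

The set $X$ is a spectral set for an operator $T$ on a Hilbert space $\mathcal H$ when $\sigma(T)\subset X$ and $\|f(T)\|\le\|f\|_X$ for all such rational $f$. A normal boundary dilation of $T$ is a normal operator $W$ on a larger space, with spectrum in $\partial X$, such that
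\[
f(T)=P_{\mathcal H}f(W)|_{\mathcal H}
\]
for the same functions. Rational dilation holds on $X$ if every operator with $X$ as a spectral set has such a dilation.

It holds on the disk, by Sz.-Nagy's theorem, and on the annulus, by Agler's \cite{Ag}. Agler, Harland and Raphael \cite{AHR} and Dritschel and McCullough \cite{DM} showed that it fails for two holes, and Pickering \cite{Pic} treated symmetric domains with more. In all these examples the failure can be repaired by passing to an equivalent inner product. Indeed, Douglas and Paulsen \cite{DP} proved that if $R(X)$ is hypo-Dirichlet, as it is for a smooth finitely connected domain, then every operator with $X$ as a spectral set is \emph{similar} to one with a normal boundary dilation. When this conclusion is true we say that rational dilation holds on $X$ \emph{up to similarity}. See \cite[Ch.~11]{Pa} and \cite{BB} for accounts, and \cite{DEY} for related results on finitely connected sets.

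These arguments depend on there being finitely many holes. Our purpose is to find out what governs the problem in general. The answer is analytic capacity $\gamma$, in the form in which it occurs in Melnikov's criterion for peak points. For $x\in\C$ and $k\in\mathbb Z$ put
\[
A_k(x)=\{z:2^{-k-1}<|z-x|<2^{-k+1}\},\qquad m_k(x)=2^k\gamma(E\cap A_k(x)).
\]
Melnikov's series is $\sum_k m_k(x)$. As $E$ is open, $m_k(x)\ne0$ exactly when $A_k(x)$ meets $E$.

\begin{definition}
Let $N$ be a positive integer. The set $X$ satisfies $(M_N)$ if, for every $x\in\C$, among any $N$ consecutive nonzero terms of the sequence $(m_k(x))_{k\in\mathbb Z}$ there is one which is at least $1/N$. It satisfies $(M)$ if it satisfies $(M_N)$ for some $N$.
\end{definition}

One configuration needs separate consideration, namely a thin straight piece of $E$ with $X$ on both sides.

\begin{definition}
An \emph{$\epsilon$-crack} of $X$ is an open disk $D$, of radius $r$ say, together with a diameter $L$, such that every point of $L$ is within $\epsilon r$ of $E$, while
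\[
\gamma(\{z\in D\cap E:\dist(z,L)>\epsilon r\})<\epsilon r.
\]
The set $X$ is \emph{without cracks} if it has no $\epsilon$-crack for some $\epsilon>0$.
\end{definition}

Let $\kappa(X)$ be the supremum of the completely bounded norms of the contractive unital representations of $R(X)$. It is finite exactly when rational dilation holds up to similarity, and it is then the best bound for the condition number of the similarity. Our main result is as follows.

\begin{theorem}\label{thm:main}
On a compact set without cracks, rational dilation holds up to similarity if and only if $(M)$ is satisfied. More precisely:
\begin{enumerate}
\item For any compact $X$, if $\kappa(X)\le B$ then $X$ satisfies $(M_N)$ with $N$ depending only on $B$.
\item If $X$ satisfies $(M_N)$ and has no $\epsilon$-crack, then $\kappa(X)$ is bounded in terms of $N$ and $\epsilon$ alone.
\item There is a compact set which satisfies $(M)$ and has $\kappa(X)=\infty$.
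\end{enumerate}
\end{theorem}

A domain $\Omega$ is \emph{uniform} if, for some $B\ge1$, any $a,b\in\Omega$ are joined in $\Omega$ by a curve of length at most $B|a-b|$ on which $\min(|z-a|,|z-b|)\le B\dist(z,\partial\Omega)$. Such a domain may well have infinitely many holes.

\begin{corollary}\label{cor:classes}
\begin{enumerate}
\item If $X$ is the closure of a bounded uniform domain, rational dilation holds up to similarity if and only if $(M)$ is satisfied.
\item If $X$ has empty interior, rational dilation holds up to similarity if and only if $R(X)=C(X)$.
\item If, for some $c>0$, every disk $D(y,r)$ with $y\in E$ contains a disk of radius $cr$ lying in $E$, then $\kappa(X)$ is bounded in terms of $c$.
\end{enumerate}
\end{corollary}

For instance, remove from $\overline\D$ the disks $D(2^{-j},t_j2^{-j})$, $j\ge1$, where $0<t_j\le1/4$. What remains is the closure of a uniform domain, and $(M)$ says that for some $N$, one of any $N$ consecutive $t_j$ is at least $1/N$.

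The theorem does not decide the sets which have interior, satisfy $(M)$, and have $\epsilon$-cracks for all $\epsilon$. Both outcomes occur there: part (3) gives one, and a Jordan domain with an inward cusp gives the other.

The main work is in part (2), and the plan is this. A matrix valued function $F$ is written as a long sum of terms, each attached to a dyadic square, with uniformly bounded partial sums. The terms are added one at a time. Suppose a partial sum $G$, suitably scaled, is contractive in every representation in which a certain family of scalar functions is contractive. The cone argument used in \cite{DM} then represents $I-G(w)^*G(z)$ in terms of the kernels $1-\varphi(w)^*\varphi(z)$ of the family. If the $\varphi$ can all be perturbed slightly near the next square without leaving the unit ball, this representation gives a lower bound for the defect of $G(T)$. The bound depends only on the value of $G$ at the center of the square, so it does not deteriorate with the number of steps, and it leaves room for the next term. The scalar family grows at each step, and it remains inside the unit ball because the perturbations are H\"older continuous.

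Section~\ref{sec:cap} constructs the H\"older functions. This is the only place where the absence of cracks is used. Section~\ref{sec:exp} expands $F$, by a version of Vitushkin's scheme \cite{Vi}. The induction is carried out in Section~\ref{sec:test}. Perturbing scalar functions scale by scale is in the spirit of the constructions of inner functions by Aleksandrov \cite{Al} and L{\o}w \cite{Lo}. Section~\ref{sec:obs} proves part (1), by placing in $R(X)$ an approximate form of the examples of Parrott \cite{Par} and Paulsen \cite{Pa92}. The last section derives part (3) from Pisier's solution of the Halmos problem \cite{Pi}.

\section{Spectral Sets and Some Analytic Capacity}\label{sec:cap}

\subsection{Spectral sets}
Operators with $X$ as a spectral set correspond to contractive unital homomorphisms $\rho:R(X)\to\mathcal B(\mathcal H)$. By Arveson's theorem \cite{Ar}, a normal boundary dilation exists exactly when $\rho$ is completely contractive. By Paulsen's theorem \cite[Theorem 9.1]{Pa}, $\rho$ is similar to a completely contractive homomorphism exactly when it is completely bounded, and the least condition number is $\|\rho\|_{cb}$. Direct sums of contractive homomorphisms are contractive. Hence rational dilation holds up to similarity if and only if $\kappa(X)<\infty$.

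\subsection{Analytic capacity}
For a bounded set $S$, $\gamma(S)$ is the supremum of $|\lim_{z\to\infty}zg(z)|$ over the functions $g$ which are holomorphic off a compact subset of $S$, bounded by $1$, and zero at infinity. It is monotone, it scales like length, and $\gamma(D(x,r))=r$. We need the following further facts, in which $\mathcal H^1$ denotes length; see \cite{Ga,To}.
\begin{itemize}
\item If $S$ is compact, $\gamma(S)$ is the infimum of the capacities of its neighborhoods, and $\gamma(S)\le\mathcal H^1(S)$.
\item If $S$ is a Borel subset of a line, then $\gamma(S)\ge\mathcal H^1(S)/4$.
\item (Vitushkin) If $\limsup_{r\to0}\gamma(E\cap D(x,r))/r>0$ for every $x\in X$, then $R(X)=C(X)$.
\item (David \cite{Da}) A compact set of finite length and positive capacity has a rectifiable subset of positive length.
\end{itemize}

If $y\in A_k(x)$ and $k'$ is an integer nearest to $-\log_2|y-x|$, then
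\begin{equation}\label{eq:shift}
|k'-k|\le1\quad\text{and}\quad D(y,2^{-k'-3})\subset A_{k'}(x).
\end{equation}

\begin{lemma}\label{lem:density}
If $\gamma(E\cap D(y,r))\ge cr$ for all $y\in E$ and $r>0$, then $(M_N)$ holds for $N\ge\max(3,8/c)$.
\end{lemma}

\begin{proof}
By \eqref{eq:shift}, each nonzero term is either at least $c/8$ or adjacent to such a term. Apply this to the middle one of three consecutive nonzero terms.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}, assuming Theorem~\ref{thm:main}]
(1) Put $t=1/(10B)$, and suppose there is an $\epsilon$-crack with $\epsilon<t/B$. Normalize it to be $\D$ with its real diameter. Neither of the disks $D(\pm2it,t)$ lies in $E$, so they contain points $a,b$ of $\Omega$. The curve joining $a$ to $b$ stays in $\D$. It therefore crosses $L$, at a point whose distance from $E$ is at least $t/B$. This is a contradiction, so $X$ is without cracks.

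(2) Here no $m_k(x)$ vanishes, so $(M)$ and Vitushkin's theorem give $R(X)=C(X)$. Conversely, contractive unital representations of $C(X)$ are $*$-representations.

(3) Lemma~\ref{lem:density} gives $(M_N)$. A disk of radius $r$ whose center is within $r/2$ of a point of $E$ contains a disk of radius $cr/2$ in $E$. The latter contains a disk of radius $cr/8$ at distance at least $cr/4$ from any given line. So there is no $\epsilon$-crack with $\epsilon<c/8$.
\end{proof}

\subsection{Thick disks}
From here to the end of Section~\ref{sec:test}, $X$ satisfies $(M_N)$ and has no $\epsilon$-crack, and all constants depend only on $N$ and $\epsilon$. Put $\delta=1/(3N)$, and call $D(x,r)$ \emph{thick} if $\gamma(E\cap D(x,r))\ge\delta r$. If $m_k(x)\ge1/N$, then $D(x,2^{1-k})$ is thick.

The next lemma says that $\overline E$ has dimension greater than one near a thick disk. For continua, the principle that lack of flatness raises dimension is due to Bishop and Jones \cite{BJ}.

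\begin{lemma}\label{lem:subdivide}
There is a constant $M\ge4$ such that, for each thick disk $D(x,r)$, there are finitely many thick disks $D(x_i,r_i)$ with
\[
r/M\le r_i\le r/4,\qquad\sum r_i\ge2r,
\]
whose doubles $D(x_i,2r_i)$ are disjoint and lie in $D(x,2r)$.
\end{lemma}

\begin{proof}
Otherwise there are sets $X_n$ satisfying the standing hypotheses, with complements $E_n$, for which $\D$ is thick and has no such family with $M=n$. Let $\Theta_n\subset\C\times(0,\infty)$ consist of the pairs $(y,r)$ with $D(y,r)$ thick for $X_n$. Pass to a subsequence along which $E_n\to Z$ and $\Theta_n\to\Theta$ in the sense of Kuratowski. Thus $Z$ is closed, each of its points is a limit of points $z_n\in E_n$, and every cluster point of such a sequence is in $Z$; likewise for $\Theta$. For compact $S$, the sets $E_n\cap S$ eventually lie in any neighborhood of $Z\cap S$, so
\begin{equation}\label{eq:usc}
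\limsup_n\gamma(E_n\cap S)\le\gamma(Z\cap S).
\end{equation}

We claim that $Z_0=Z\cap D(0,3/2)$ has finite length. Let $y\in Z_0$ not be isolated. Infinitely many $A_k(y)$ meet $Z$, and each of these meets $E_n$ for large $n$. By $(M_N)$, there are arbitrarily large $k$ such that $D(y,2^{1-k})$ is thick for infinitely many $n$. So $(y,r)\in\Theta$ for arbitrarily small $r$.

Given $t<1/8$, the $5r$-covering lemma now provides $(y_i,r_i)\in\Theta$, with $y_i\in Z_0$ and $r_i<t$, such that the disks $\overline D(y_i,2r_i)$ are disjoint and the disks $\overline D(y_i,10r_i)$ cover all but countably many points of $Z_0$. If $\sum r_i>2$, then a finite subfamily has the same property. Approximating it from $\Theta_n$ gives, for large $n$, a family which was assumed not to exist. Hence $\sum r_i\le2$, and $\mathcal H^1(Z_0)\le40$.

By \eqref{eq:usc}, $\gamma(Z\cap\overline\D)\ge\delta$. By David's theorem $Z_0$ has a rectifiable subset of positive length. At almost every point $y$ of this subset, the measures $\mathcal H^1|_{(Z_0-y)/r}$ converge weakly, as $r\to0$, to length on a line through the origin \cite[Chs.~6 and 16]{Ma}. Hence a small disk $D=D(y,r)$ has a diameter $L$ such that every point of $L$ is within $\epsilon r/2$ of $Z$, and
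\[
\mathcal H^1(\{z\in Z\cap\overline D:\dist(z,L)\ge\epsilon r\})<\epsilon r.
\]
By \eqref{eq:usc} and $\gamma\le\mathcal H^1$, this is an $\epsilon$-crack of $X_n$ for large $n$, a contradiction.
\end{proof}

\subsection{Some H\"older continuous functions}
Define $\alpha\in(0,1/2]$ by $M^\alpha=2$. Let $\mathcal A$ be the algebra of bounded continuous functions on $\C$ whose restrictions to $X$ are in $R(X)$.

\begin{proposition}\label{prop:psi}
For each thick disk $D(x,r)$ there is $\psi\in\mathcal A$ with the following property. Put $\tau(z)=(z-x)/r$ and $\omega=(1+|\tau|)^{-1}$. Then both $f=\psi$ and $f=1-\tau\psi$ are holomorphic off $\overline D(x,2r)$, and satisfy
\begin{equation}\label{eq:holder}
|f|\le C\omega,\qquad|f(z)-f(w)|\le C\Big(\frac{|z-w|}{r+|w-x|}\Big)^\alpha\quad(z,w\in\C).
\end{equation}
\end{proposition}

\begin{proof}
Take $x=0$ and $r=1$. Iterating Lemma~\ref{lem:subdivide} gives a tree of thick disks, in which the children of a disk of radius $t$ satisfy $\sum r_i^{1+\alpha}\ge(t/M)^\alpha2t=t^{1+\alpha}$. Give the root mass $1$, and divide the mass of each disk among its children in proportion to $r_i^{1+\alpha}$. A disk of radius $t$ receives mass at most $t^{1+\alpha}$. In the limit we get a probability measure $\nu$ on $\overline D(0,2)$.

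For $t<1$, stop each branch at its first disk of radius at most $t$. The resulting disks $D$ are disjoint and have radii at least $t/M$. Moreover $\nu=\sum\nu_D$, where $\nu_D$ is carried by the closed double of $D$ and has mass at most $t^{1+\alpha}$. Therefore
\[
\nu(D(z,t))\le Ct^{1+\alpha}\qquad(z\in\C,\ t>0).
\]
Put
\[
\psi(z)=\int\frac{d\nu(\zeta)}{z-\zeta},\qquad\text{so that}\qquad1-z\psi(z)=-\int\frac{\zeta\,d\nu(\zeta)}{z-\zeta}.
\]
The growth bound shows that either function $f$ satisfies $|f|\le C\omega$. Splitting the integral at $|\zeta-w|=2|z-w|$ gives $|f(z)-f(w)|\le C|z-w|^\alpha$. This is \eqref{eq:holder} when $|w|\le4$. When $|w|>4$, $f$ is holomorphic in $D(w,|w|/2)$, so $|f(z)-f(w)|\le C\min(1,|z-w|/|w|)$, which suffices.

It remains to see that $\psi|_X\in R(X)$. Each stopping disk $D$ is thick. So there is $g_D$, holomorphic off a compact subset of $E\cap D$, with $|g_D|\le C/t$ and $g_D(z)=z^{-1}+O(z^{-2})$. For $z\in X$, the Schwarz lemma at infinity gives
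\[
\Big|\psi(z)-\sum_D\|\nu_D\|g_D(z)\Big|\le C\int\min\Big(\frac1{|z-\zeta|},\frac t{|z-\zeta|^2}\Big)d\nu(\zeta)\le Ct^\alpha.
\]
Each $g_D$ is in $R(X)$ by Runge's theorem, and we let $t\to0$.
\end{proof}

\section{Expanding Matrix Valued Rational Functions}\label{sec:exp}

\subsection{Thick squares}
For a closed dyadic square $Q$, let $x_Q$ be its center, $\ell_Q$ its side, and
\[
r_Q=3\ell_Q,\qquad\tau_Q(z)=(z-x_Q)/r_Q,\qquad\omega_Q=(1+|\tau_Q|)^{-1}.
\]
Call $Q$ thick if $D(x_Q,r_Q)$ is, and in that case let $\psi_Q$ be given by Proposition~\ref{prop:psi}. Write $n(y;s,t)$ for the number of $k$ with $s\le2^{-k}\le t$ and $m_k(y)\ne0$. Changing $s$ or $t$ by a bounded factor changes this number by a bounded amount.

\begin{lemma}\label{lem:sum}
Let $y\in\C$.
\begin{enumerate}
\item If $Q$ is thick and $d_Q=r_Q+|y-x_Q|$, then $m_k(y)\ne0$ for some $k$ with $d_Q/C\le2^{-k}\le Cd_Q$.
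\item For $s\le t$, the sum of $\omega_Q(y)^3$ over the thick $Q$ with $s\le r_Q\le t$ is at most $C(1+n(y;s,t))$. In particular it is at most $C(1+\log(t/s))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We need a point of $E\cap D(x_Q,r_Q)$ at distance at least $d_Q/C$ from $y$. If $|y-x_Q|\ge2r_Q$, any point will do. Otherwise $d_Q<3r_Q$, and a set of capacity at least $\delta r_Q$ is not contained in $D(y,\delta r_Q/2)$.

(2) Consider the squares with $2^{-k}\le d_Q<2^{1-k}$. At most $C(2^kr)^{-2}$ of them have $r_Q=r$, and for these $\omega_Q(y)\le2^kr$. Summing over $r\le\min(t,2^{1-k})$, their total contribution is at most $C\min(1,2^kt)$. Thus the $k$ with $2^{-k}>t$ contribute at most $C$ in all. Those with $2^{1-k}\le s$ contribute nothing. By (1), any other $k$ contributes only if it is within a bounded distance of an index $k'$ with $m_{k'}(y)\ne0$.
\end{proof}

Fix a nonzero square matrix $F$ of rational functions with $\|F\|_X<1$. After multiplication by a cutoff function, $F$ is smooth and compactly supported, $\|F\|\le1$ on $\C$, and $K=\operatorname{supp}\bar\partial F$ is a compact subset of $E$. After a translation, some dyadic square $Q_1$ contains $X$ and the support of $F$. It is thick, since $D(x_{Q_1},r_{Q_1})\setminus Q_1$ contains a disk of radius $\ell_{Q_1}$.

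Let $\cT$ be the set of thick dyadic squares in $Q_1$ which meet $K$. All sufficiently small squares meeting $K$ are thick. The \emph{successors} of $Q\in\cT$ are the maximal members of $\cT$ properly contained in $Q$. They have disjoint interiors and cover $Q\cap K$. A successor may be very much smaller than $Q$, but $(M_N)$ limits what can lie between them.

\begin{lemma}\label{lem:succ}
Each $Q\in\cT$ has at most $C$ successors, and each successor $Q'$ satisfies
\begin{equation}\label{eq:tube}
n(x_{Q'};r_{Q'},r_Q)\le C.
\end{equation}
\end{lemma}

\begin{proof}
If $\ell_{Q'}<2^{-k}<\ell_Q$, the dyadic square $P\supset Q'$ of side $2^{-k}$ is not thick. Since $A_k(x_{Q'})\subset D(x_P,r_P)$, we get $m_k(x_{Q'})<3\delta=1/N$. Now $(M_N)$ gives \eqref{eq:tube}.

For distinct successors, $\max(r_{Q'},r_{Q''})/6\le|x_{Q'}-x_{Q''}|\le r_Q$. By Lemma~\ref{lem:sum}(1) and \eqref{eq:tube}, for fixed $Q'$ the integer $\lfloor\log_2|x_{Q'}-x_{Q''}|\rfloor$ takes at most $C$ values.

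A finite planar set in which each point sees at most $p$ such values has at most $36^p$ points. Indeed, if its diameter is $d>0$, split it into $36$ parts of diameter at most $d/4$. Each point sees a distance at least $d/2$ in the whole set, and so sees at most $p-1$ values within its own part. Induction on $p$ finishes the proof.
\end{proof}

\subsection{The expansion}
For $Q\in\cT$, let $\mathcal U_Q$ be the set of $u\in\mathcal A$ such that
\[
|u|\le\omega_Q^4,\qquad|u(z)-u(w)|\le\omega_Q(z)^4\Big(\frac{|z-w|}{r_Q}\Big)^\alpha\quad\text{when }|z-w|\le r_Q.
\]
Let $\mathcal F_Q$ be the set of $f\in\mathcal A$ such that $|f|\le1/4$ and, for some successor $Q'$ of $Q$,
\begin{equation}\label{eq:fresh}
|f(z)-f(w)|\le\Big(\frac{|z-w|}{r_{Q'}+|w-x_{Q'}|}\Big)^\alpha\qquad(z,w\in\C).
\end{equation}

For any dyadic square $Q$ put
\[
F_Q(z)=\frac1\pi\int_Q\frac{\bar\partial F(\zeta)}{z-\zeta}\,dA(\zeta).
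\]
This is additive in $Q$, and $F_{Q_1}=F$. Off $Q$, Green's formula gives $F_Q(z)=\frac1{2\pi i}\int_{\partial Q}F(\zeta)(z-\zeta)^{-1}d\zeta$. So $\|F_Q\|\le C$ outside $D(x_Q,\ell_Q)$.

Let $Q$ be thick, and let $h$ be holomorphic for $|\tau_Q|>2$ and zero at infinity. Since $\psi_Q=\tau_Q^{-1}+O(\tau_Q^{-2})$, there is a unique function
\[
\Pi_Qh=\sum_{k=1}^9c_k\psi_Q^k\qquad\text{with}\qquad h-\Pi_Qh=O(z^{-10}).
\]
The $c_k$ solve a triangular system with unit diagonal and bounded entries, so $\|c_k\|\le C\sup_{|\tau_Q|=3}\|h\|$. For $Q\in\cT$ put
\[
S_Q=\Pi_QF_Q,\qquad\Delta_Q=\sum_{Q'}S_{Q'}-S_Q,
\]
where $Q'$ runs over the successors of $Q$.

\begin{lemma}\label{lem:factor}
$\Delta_Q$ is a finite sum $\sum c_lu_lf_lv_l$, where $u_l,v_l\in\mathcal U_Q$, $f_l\in\mathcal F_Q$, and the $c_l$ are constant matrices with $\sum\|c_l\|\le C$.
\end{lemma}

\begin{proof}
We have $F_Q=\sum F_{Q'}=\sum S_{Q'}+O(z^{-10})$, so $\Delta_Q=\sum(S_{Q'}-\Pi_QS_{Q'})$. By Lemma~\ref{lem:succ} it is enough to treat one scalar function $g=\psi_{Q'}^k-\Pi_Q\psi_{Q'}^k$ with $1\le k\le9$. It is bounded by $C$, holomorphic for $|\tau_Q|>2$, and $O(z^{-10})$. Hence $|g|\le C\omega_Q^{10}$.

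Let $p_1=\psi_Q^5$ and $p_2=(1-\tau_Q\psi_Q)^5$. By \eqref{eq:holder}, both are in $C\,\mathcal U_Q$. Expanding $(\tau_Q\psi_Q+(1-\tau_Q\psi_Q))^9$ gives $1=p_1q_1+p_2q_2$, where $q_1,q_2$ are fixed polynomials in $\tau_Q$ and $\psi_Q$ with $|q_i|\le C\omega_Q^{-5}$. Thus
\[
g=\sum_{i,j=1}^2p_i\,(q_igq_j)\,p_j.
\]

Each $f=q_igq_j$ lies in $\mathcal A$, is bounded by $C$, and is holomorphic for $|\tau_Q|>2$. We check \eqref{eq:fresh} up to a constant, noting that $r_{Q'}+|w-x_{Q'}|\le r_Q+|w-x_Q|$. If $|\tau_Q(w)|>4$, it follows from the Schwarz lemma in $D(w,|w-x_Q|/2)$ and boundedness. If $|\tau_Q(w)|\le4$ and $|\tau_Q(z)|>8$, boundedness suffices. On $\{|\tau_Q|\le8\}$, $f$ is a polynomial of bounded degree, with bounded coefficients, in $\tau_Q$, $\psi_Q$ and $\psi_{Q'}$. Each of these is bounded and satisfies the estimate there, by \eqref{eq:holder}.
\end{proof}

Let $\ell$ be a small power of $2$. List the members of $\cT$ of side greater than $\ell$ as $Q_1,\dots,Q_J$, in order of nonincreasing size, and put
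\[
G_0=0,\qquad G_i=\Delta_{Q_1}+\dots+\Delta_{Q_i}.
\]

\begin{proposition}\label{prop:partial}
We have $\|G_i(z)\|\le C$ for all $i$ and all $z\in\C$. Further, $S_{Q_1}+G_J\to F$ uniformly on $X$ as $\ell\to0$.
\end{proposition}

\begin{proof}
Start from $\{Q_1\}$, and replace $Q_1,\dots,Q_i$ in turn by their successors. This yields a family $\mathcal L$ of squares with disjoint interiors which covers $K$, and $S_{Q_1}+G_i=\sum_{Q\in\mathcal L}S_Q$.

Put $\lambda=\ell_{Q_i}$. Each member of $\mathcal L$ has side at most $\lambda$ and is a successor of a square of side at least $\lambda$. The members lying in a given dyadic square $P$ of side $\lambda$ are therefore successors of a single square, and there are at most $C$ of them. Let $H_P$ be the sum of their functions $S_Q$. Then $\|H_P\|\le C$, and $H_P-F_P$ is holomorphic for $|z-x_P|>7\lambda$ and is $O(z^{-10})$. Hence
\begin{equation}\label{eq:tail}
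\|H_P(z)-F_P(z)\|\le C\Big(\frac\lambda{|z-x_P|}\Big)^{10}\qquad(|z-x_P|\ge8\lambda).
\end{equation}

Given $z$, let $V$ be the square of side $21\lambda$ concentric with a square $P$ containing $z$. The $H_P(z)$ with $P\subset V$ have bounded sum. By \eqref{eq:tail}, the sum of the others is within $C$ of
\[
\frac1\pi\int_{\C\setminus V}\frac{\bar\partial F(\zeta)}{z-\zeta}\,dA(\zeta)=\frac1{2\pi i}\int_{\partial V}\frac{F(\zeta)}{\zeta-z}\,d\zeta,
\]
which is bounded. This proves the first statement.

For small $\ell$ and $i=J$, the family $\mathcal L$ consists of $O(\ell^{-2})$ squares of side $\ell$ meeting $K$. As in \eqref{eq:tail}, each has $\|S_Q-F_Q\|\le C(\ell/\dist(K,X))^{10}$ on $X$. The second statement follows.
\end{proof}

\section{Test Functions and Complete Boundedness}\label{sec:test}

\subsection{Hahn-Banach separation}
By a \emph{test family} we mean a set $\cS\subset\mathcal A$ of functions of supremum norm less than one, which contains $0$ and is invariant under post composition with automorphisms of $\D$. Let $\alg\cS$ be the unital algebra it generates, with no closure taken. An \emph{$\cS$-representation} is a unital homomorphism $\pi:\alg\cS\to\mathcal B(\mathcal H)$ with $\|\pi(\varphi)\|\le1$ for $\varphi\in\cS$. For $G\in M_n(\alg\cS)$, let $\|G\|_\cS$ be the supremum of $\|\pi(G)\|$ over all of these.

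The following lemma is a form of Agler's argument \cite{Ag2}, as used in \cite{DM}.

\begin{lemma}\label{lem:cone}
If $\|G\|_\cS<1$, there are finitely many $\varphi_j\in\cS$ and rows $H_j$ of length $n$ over $\alg\cS$ such that
\begin{equation}\label{eq:agler}
I-G(w)^*G(z)=\sum_jH_j(w)^*\big(1-\varphi_j(w)^*\varphi_j(z)\big)H_j(z)\qquad(z,w\in\C).
\end{equation}
\end{lemma}

\begin{proof}
Abbreviate the kernel $k(w)^*h(z)$ to $k^*h$. Let $\mathcal C$ be the cone of sums as on the right of \eqref{eq:agler}. It lies in the real span $\mathcal P$ of the kernels $h^*h$, $h$ a row, and it contains these kernels because $0\in\cS$.

Call $h$ bounded if $cI-h^*h\in\mathcal C$ for some $c>0$. Bounded rows form a vector space, by the parallelogram identity. For $n=1$ they form an algebra, since
\[
cc'-(fg)^*fg=c'(c-f^*f)+f^*(c'-g^*g)f,
\]
and this algebra contains $\cS$. Consequently all rows are bounded, and $I$ is an internal point of $\mathcal C$.

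If $I-G^*G\notin\mathcal C$, there is then a linear functional $\lambda$ on $\mathcal P$ with $\lambda\ge0$ on $\mathcal C$, $\lambda(I)=1$ and $\lambda(G^*G)\ge1$. Complexify it, and form a Hilbert space from the rows with $\ip hk=\lambda(k^*h)$. Multiplication defines an $\cS$-representation $\pi$. The vector $\xi$ whose components are the rows of $I$ has norm one, and the components of $\pi(G)\xi$ are the rows of $G$. So $\|\pi(G)\xi\|^2=\lambda(G^*G)\ge1$, contrary to hypothesis.
\end{proof}

\subsection{Adding one term}
Let $\cS\subset\cS'$ be test families and let $x\in\C$. Call $u$ \emph{admissible} if $\varphi\pm u\in\cS'$ for every $\varphi\in\cS$ with $\varphi(x)=0$. Taking $\varphi=0$ shows that $u\in\cS'$.

\begin{proposition}\label{prop:step}
Suppose $G\in M_n(\alg\cS)$, $\|G\|_\cS<1$ and $\|G(x)\|\le1/2$. Let $\Delta=\sum c_lu_lf_lv_l$ be a finite sum with $u_l,v_l$ admissible, $f_l\in\cS'$, $c_l\in M_n$ and $\sum\|c_l\|\le1/8$. Then $\|G+\Delta\|_{\cS'}<1$.
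\end{proposition}

\begin{proof}
Let $\pi$ be an $\cS'$-representation and $u$ admissible. We first show that
\begin{equation}\label{eq:defect}
\|\pi(u)\xi\|^2\le4\big(\|\xi\|^2-\|\pi(G)\xi\|^2\big)\qquad(\xi\in\mathcal H^n).
\end{equation}
In \eqref{eq:agler} we may assume $\varphi_j(x)=0$. Indeed, with $a=\varphi_j(x)$, replace $\varphi_j$ by $(\varphi_j-a)/(1-\bar a\varphi_j)$ and multiply $H_j$ by $(1-\bar a\varphi_j)(1-|a|^2)^{-1/2}$. Let $H$ be the matrix with rows $H_j$. Setting $w=x$ gives
\[
I-G(x)^*G(z)=H(x)^*H(z),
\]
and in particular $\|H(x)\|\le1$.

Since $\pi(\varphi_j\pm u)$ are contractions, the parallelogram law gives $I-\pi(\varphi_j)^*\pi(\varphi_j)\ge\pi(u)^*\pi(u)$. Equation \eqref{eq:agler} is an identity in an algebraic tensor product, so it may be evaluated at $\pi$. Using commutativity, we get
\[
\|\xi\|^2-\|\pi(G)\xi\|^2\ge\|\pi(H)\pi(u)\xi\|^2\ge\|(I-G(x)^*\pi(G))\pi(u)\xi\|^2\ge\tfrac14\|\pi(u)\xi\|^2.
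\]
This is \eqref{eq:defect}.

If $\mathcal J$ is a conjugation of $\mathcal H$, then $f\mapsto\mathcal J\pi(f)^*\mathcal J$ is again a representation of the same kind, and it takes the transpose $G^t$ to $\mathcal J\pi(G)^*\mathcal J$. Hence $\|G^t\|_\cS=\|G\|_\cS$, and \eqref{eq:defect} also holds with $\pi(u)^*$ and $\pi(G)^*$ in place of $\pi(u)$ and $\pi(G)$.

Now let $\xi,\xi'$ be unit vectors and put $a=|\ip{\pi(G)\xi}{\xi'}|\le\|G\|_\cS$. Both $\|\pi(G)\xi\|$ and $\|\pi(G)^*\xi'\|$ are at least $a$. So
\[
|\ip{\pi(\Delta)\xi}{\xi'}|\le\sum\|c_l\|\,\|\pi(v_l)\xi\|\,\|\pi(u_l)^*\xi'\|\le\tfrac12(1-a^2).
\]
Since $a+\frac12(1-a^2)=1-\frac12(1-a)^2$, we obtain $\|G+\Delta\|_{\cS'}\le1-\frac12(1-\|G\|_\cS)^2$.
\end{proof}

\subsection{The test functions}
Return to the squares $Q_1,\dots,Q_J$, and write $x_i,r_i,\omega_i$ for $x_{Q_i},r_{Q_i},\omega_{Q_i}$. Let $\eta>0$. Let $\cS_0$ consist of the constants in $\D$, and let $\cS_i$ consist of the images under automorphisms of $\D$ of the functions in
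\[
\cS_{i-1}\ \cup\ \mathcal F_{Q_i}\ \cup\ \{\varphi+\eta u:\varphi\in\cS_{i-1},\ \varphi(x_i)=0,\ u\in\mathcal U_{Q_i}\}.
\]

\begin{proposition}\label{prop:families}
There is $\eta>0$, depending only on $N$ and $\epsilon$, for which every $\cS_i$ is a test family.
\end{proposition}

\begin{proof}
Let $\beta$ be the hyperbolic distance on $\D$, with density $2/(1-|\zeta|^2)$. Put $\eta=e^{-8}\sigma$, where $\sigma\le1/100$ is to be chosen. No constant $C$ below depends on $\sigma$. We prove by induction on $i$ that
\begin{equation}\label{eq:claim}
\beta(\varphi(z),\varphi(x_i))\le8+\log(1/\omega_i(z))\qquad(\varphi\in\cS_{i-1},\ z\in\C).
\end{equation}
When $\varphi(x_i)=0$, this implies
\begin{equation}\label{eq:room}
1-|\varphi|\ge e^{-8}\omega_i,\qquad\text{so that}\qquad|\eta u|\le\sigma\omega_i^3(1-|\varphi|)\quad(u\in\mathcal U_{Q_i}).
\end{equation}
Hence $\cS_i$ is a test family if $\cS_{i-1}$ is.

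Assume \eqref{eq:claim} for all indices $l<i$. Fix $z$, and put
\[
w=x_i,\qquad t=r_i+|z-w|=r_i/\omega_i(z),\qquad a_l=\omega_l(z)^3+\omega_l(w)^3.
\]
Write $b(\varphi)=\beta(\varphi(z),\varphi(w))$. This quantity is unchanged by automorphisms of $\D$.

\emph{The effect of one perturbation.} Let $\tilde\varphi=\varphi+\eta u$ be formed at step $l<i$. By \eqref{eq:room}, $\beta(\varphi,\tilde\varphi)\le C\sigma\omega_l^3$ pointwise, so
\begin{equation}\label{eq:far}
b(\tilde\varphi)\le b(\varphi)+C\sigma a_l.
\end{equation}
If $r_l\ge t$ we also have
\begin{equation}\label{eq:near}
b(\tilde\varphi)\le(1+C\sigma a_l)\,b(\varphi)+C\sigma a_l(t/r_l)^\alpha.
\end{equation}
To see this, note that $\omega_l(w)\ge\omega_l(z)/2$. Disks about the origin are hyperbolically convex, so $1-|\zeta|\ge e^{-8}\omega_l(z)/2$ on the geodesic from $\varphi(z)$ to $\varphi(w)$. Translating this geodesic by $\eta u(z)$ therefore multiplies its length by at most $1+C\sigma\omega_l(z)^3$. The translate runs from $\tilde\varphi(z)$ to $\varphi(w)+\eta u(z)$. By the definition of $\mathcal U_{Q_l}$, the segment from there to $\tilde\varphi(w)$ has hyperbolic length at most $C\sigma\omega_l(z)^3(t/r_l)^\alpha$.

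\emph{The accumulated effect.} Let $\Lambda(s,s')$ be the sum of the $a_l$ with $s\le r_l\le s'$. By Lemma~\ref{lem:sum}, $\Lambda(s,s')\le C(1+\log(s'/s))$ for $s\le s'$.

A function $\varphi\in\cS_{i-1}$ originates from some $f$, which is either constant or in $\mathcal F_{Q_j}$ with $j<i$. It is obtained from $f$ by automorphisms and by perturbations at distinct later steps $l<i$. Those with $r_l\ge t$ come first, and we apply \eqref{eq:near} to them. The others have $r_i\le r_l<t$, and we apply \eqref{eq:far}. The result is
\begin{equation}\label{eq:three}
b(\varphi)\le b(f)e^{C\sigma\Lambda(t,r_j)}+C\sigma\sum_{r_l\ge t}a_l\Big(\frac t{r_l}\Big)^\alpha e^{C\sigma\Lambda(t,r_l)}+C\sigma\Lambda(r_i,t),
\end{equation}
where the first term is absent if $f$ is constant.

For small $\sigma$ the last term is at most $1+\log(t/r_i)$. Also $e^{C\sigma\Lambda(t,r_l)}\le2(r_l/t)^{\alpha/2}$. Since the $a_l$ belonging to squares of any one size have bounded sum, the middle term is then at most $C\sigma\le1$.

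For the first term, let $Q'$ be the successor of $Q_j$ in \eqref{eq:fresh}, and put $d=r_{Q'}+|w-x_{Q'}|$. Then $b(f)\le3\min(1,t/d)^\alpha$. If $r_l\ge\max(t,d)$, both $z$ and $w$ are within $2r_l$ of $x_{Q'}$, so $a_l\le C\omega_l(x_{Q'})^3$. By Lemma~\ref{lem:sum} and \eqref{eq:tube}, it follows that $\Lambda(\max(t,d),r_j)\le C$. Hence
\[
\Lambda(t,r_j)\le C(1+\log^+(d/t)).
\]
For small $\sigma$ the exponential is at most $2\max(1,d/t)^\alpha$, and the first term is at most $6$.

Thus \eqref{eq:three} gives \eqref{eq:claim}. The conditions placed on $\sigma$ involve only $N$ and $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By construction, the members of $\eta\,\mathcal U_{Q_i}$ are admissible for $\cS_{i-1}\subset\cS_i$ and the point $x_i$. Choose $\theta>0$, depending only on $N$ and $\epsilon$, so that $\theta\|G_i(z)\|\le1/2$ in Proposition~\ref{prop:partial} and $\theta\eta^{-2}\sum\|c_l\|\le1/8$ in Lemma~\ref{lem:factor}. Starting from $G_0=0$, Proposition~\ref{prop:step} gives $\|\theta G_i\|_{\cS_i}<1$ for every $i$.

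Let $\rho$ be a contractive unital representation of $R(X)$. By Proposition~\ref{prop:families}, $f\mapsto\rho(f|_X)$ is an $\cS_J$-representation, so $\|\rho(G_J)\|\le1/\theta$. Also $\|\rho(S_{Q_1})\|\le C$, because $S_{Q_1}$ is a sum of nine bounded scalar functions with bounded matrix coefficients. Letting $\ell\to0$ in Proposition~\ref{prop:partial} gives $\|\rho(F)\|\le C+1/\theta$. This bound does not depend on $F$ or on its size.
\end{proof}

\section{The Obstruction}\label{sec:obs}

In this section $X$ is an arbitrary compact set, and constants $C$ are absolute. For $z,w\in X$ let
\[
d(z,w)=\sup\{|f(z)-f(w)|:f\in R(X),\ \|f\|_X\le1\}.
\]
A peak point for $R(X)$ is at distance $2$ from every other point. We use Browder's theorem \cite{Br}: if $w$ is not a peak point and $t>0$, then $\{z\in X:d(z,w)<t\}$ has area density one at $w$.

\subsection{A finite dimensional representation}

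\begin{lemma}\label{lem:parrott}
Let $\eta=1/(8\sqrt n)$. Suppose $z_j,w_j\in X$ and $f_j\in R(X)$, $1\le j\le n$, satisfy
\[
d(z_j,z_1)\le\eta,\qquad d(z_j,w_j)\le\eta,\qquad|f_j(z_j)-f_j(w_j)|\ge\eta/4,\qquad\sum|f_j|\le B.
\]
Then $\kappa(X)\ge\sqrt n/(80B)$.
\end{lemma}

\begin{proof}
The functionals $\lambda_j(f)=(f(z_j)-f(w_j))/\eta$ have norm at most one, and we may assume $\lambda_j(f_j)\ge1/4$. Take anticommuting selfadjoint unitaries $U_1,\dots,U_n$ on some $\C^p$. Then $\|\sum a_jU_j\|^2\le2\sum|a_j|^2$ for complex $a_j$.

On the direct sum of $n$ copies of $\C^p$ put
\[
\pi_1(f)=\bigoplus f(z_j)I,\qquad\pi_0(f)=\bigoplus f(w_j)I,\qquad\mathcal D(f)=\bigoplus\lambda_j(f)U_j.
\]
Then $\mathcal D(fg)=\pi_1(f)\mathcal D(g)+\mathcal D(f)\pi_0(g)$. Let $P$ be the projection onto the vectors $(\xi,\dots,\xi)$, and let $S=P+n^{-1/2}(I-P)$. The formula
\[
\rho(f)=\begin{pmatrix}S\pi_1(f)S^{-1}&\frac{\sqrt n}{20}S\mathcal D(f)S\\0&S^{-1}\pi_0(f)S\end{pmatrix}
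\]
defines a unital homomorphism.

Let $\|f\|_X\le1$. The compression of $\mathcal D(f)$ to the range of $P$ is $\frac1n\sum\lambda_j(f)U_j$, of norm at most $\sqrt{2/n}$. So $\|S\mathcal D(f)S\|\le5/\sqrt n$. The diagonal entries of $\rho(f)$ are within $2\eta\sqrt n=1/4$ of $f(z_1)I$. Hence $\|\rho(f)\|\le1/2$ when $f(z_1)=0$. Every function in the open unit ball is the image of such an $f$ under an automorphism of $\D$. By von Neumann's inequality, $\rho$ is contractive.

Let $F=\sum f_jU_j^t$, so that $\|F\|_X\le B$. A compression of the upper right entry of $\rho(F)$ is
\[
\frac1{20\sqrt n}\sum_{i,j}\lambda_i(f_j)\,U_i\otimes U_j^t.
\]
For the unit vector $e=p^{-1/2}\sum e_k\otimes e_k$, the number $\ip{(U_i\otimes U_j^t)e}e=p^{-1}\operatorname{tr}(U_iU_j)$ is $1$ if $i=j$ and $0$ otherwise. Thus $\|\rho(F)\|\ge\sqrt n/80$.
\end{proof}

\subsection{Regions of small capacity}
Let $\mathcal E$ be the set of continuous functions on $\C$ which are bounded by $1$ and holomorphic near $X$. Their restrictions are dense in the unit ball of $R(X)$. For $f\in\mathcal E$ and smooth $\chi$ supported in a disk of radius $r$, Vitushkin's localization is
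\[
V_\chi f(z)=\frac1\pi\int\frac{f(\zeta)-f(z)}{\zeta-z}\,\bar\partial\chi(\zeta)\,dA(\zeta).
\]
It is continuous, zero at infinity, and bounded by $Cr\|\nabla\chi\|_\infty$, and it satisfies $\bar\partial V_\chi f=\chi\bar\partial f$; see \cite[Ch.~VIII]{Ga}.

For a bounded open set $S$, let $u_S(z)$ be the supremum of $|g(z)|$ over the continuous $g$ on $\C$ which are bounded by $1$, holomorphic off a compact subset of $S$, and zero at infinity. Note that $u_S=1$ on $S$.

\begin{lemma}\label{lem:average}
For any disk $D$ of radius $r$, the mean of $u_S$ over $D$ is at most $4\gamma(S)/r$.
\end{lemma}

\begin{proof}
By Lindel\"of's theorem, countably many $g$ suffice in the supremum. So it is enough to bound $\int_D\max_j|g_j|\,dA$ for finitely many $g_j$. For $\zeta\in D$, choose measurably a unimodular multiple $g_\zeta$ of one of them with $g_\zeta(\zeta)=\max_j|g_j(\zeta)|$. Put
\[
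h(z)=\int_D\frac{g_\zeta(\zeta)-g_\zeta(z)}{z-\zeta}\,dA(\zeta).
\]
Then $|h|\le4\pi r$, and $h$ is holomorphic off a compact subset of $S$. At infinity $zh(z)$ tends to the integral in question, which is therefore at most $4\pi r\gamma(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Fix $n$ and put $\eta=1/(8\sqrt n)$. We shall choose, in this order and depending only on $n$, a small $s\le1/32$, a large integer $q$, and a small $t\le1$. It suffices to show that $\kappa(X)\ge\sqrt n/C$ if $(M_N)$ fails for some $N\ge(3n+2q+2)/t$.

If it does fail, there are a point, which we take to be $0$, and an interval $I=[a,b]$ of integers such that $m_k=m_k(0)$ is nonzero for $3n+2q+2$ indices $k\in I$, and $\sum_Im_k\le t$. Write $A_k=A_k(0)$. By \eqref{eq:shift}, there are distinct $k_1,\dots,k_n\in[a+q,b-q]$ and points $y_j\in E$ with $D(y_j,2^{-k_j-3})\subset A_{k_j}$.

Put $u_k=u_{E\cap A_k}$. Lemma~\ref{lem:average} with the mean value property gives the first of the following bounds, and the Schwarz lemma gives the second:
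\begin{equation}\label{eq:uk}
u_k(z)\le Cm_k\quad(|z|\le2^{-k-2}),\qquad u_k(z)\le2^{1-k}/|z|\quad(|z|\ge2^{1-k}).
\end{equation}
Since also $u_k\le1$, it follows that $\sum_Iu_k\le C$ everywhere. Define
\[
v(z)=2^a|z|+2^{-b}/|z|+\sum_{k\in I}u_k(z).
\]
If $v(z)<1$, then $z\in A_k$ and $u_k(z)<1$ for some $k\in I$, so $z\in X$.

Take a smooth $\chi$ equal to $1$ for $|z|\le1.1$ and to $0$ for $|z|\ge1.9$, and let $\chi_k(z)=\chi(2^kz)$. For $f\in\mathcal E$,
\[
f=(f-V_{\chi_a}f)+V_{\chi_{b+1}}f+\sum_{k\in I}V_{\chi_k-\chi_{k+1}}f.
\]
Each term is bounded by $C$. The first is holomorphic for $|z|<2^{-a}$. The second is holomorphic for $|z|>2^{-b}$ and vanishes at infinity. The $k$th term of the sum is at most $Cu_k$ in modulus. So $f$ is within $Cv$ of a constant, and
\begin{equation}\label{eq:dv}
d(z,w)\le C(v(z)+v(w))\qquad(z,w\in X\setminus\{0\}).
\end{equation}

Let $D_j=D(y_j,s2^{-k_j})$. The mean of $v$ over $D_j$ is at most $C(2^{-q}+t/s)$. Here we use Lemma~\ref{lem:average} for $k\ge k_j-3$, and \eqref{eq:uk} for the remaining $k$. Given $s$, by \eqref{eq:dv} we can thus choose $q$ and $t$ so that some set $Y\subset X$ of $d$-diameter at most $\eta$ meets every $D_j$ in positive area. In particular $Y$ contains no peak point. Pick $z_j\in Y\cap D_j$.

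The set $Y_j=\{w\in X:d(w,z_j)\le\eta\}$ is compact, contains no peak point, and omits $y_j$. Let $w_j$ be a point of it nearest to $y_j$, so that $w_j\in D_j$. As $Y_j$ misses the disk $D(y_j,|w_j-y_j|)$, it does not have density one at $w_j$. By Browder's theorem it contains no $d$-ball about $w_j$. Therefore $d(z_j,w_j)=\eta$.

Choose $f\in\mathcal E$ with $|f(z_j)-f(w_j)|\ge\eta/2$. Let $f_j$ be its localization by the function $\chi_{k_j+4}(z-y_j)$, which is supported in $A_{k_j}$. Then $|f_j|\le Cu_{k_j}$, so $\sum|f_j|\le C$. The function $f-f_j$ is bounded by $C$ and holomorphic in $D(y_j,2^{-k_j-4})$. Its values at $z_j$ and $w_j$ thus differ by at most $Cs$, and we choose $s$ so that $Cs\le\eta/4$. Lemma~\ref{lem:parrott} now applies.
\end{proof}

\section{Existence of an Example with Cracks}

Pisier \cite{Pi} (see also \cite{DaP}) found a bounded operator $\Gamma$ on a vector valued Hardy space, with $\Gamma S=S^*\Gamma$ for the shift $S$, such that
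\[
T_t=\begin{pmatrix}S^*&t\Gamma\\0&S\end{pmatrix}\qquad(t>0)
\]
is polynomially bounded and not similar to a contraction. These operators are all similar to each other. For $f$ holomorphic near $\overline\D$, the upper right entry of $f(T_t)$ is $t\Gamma f'(S)$. Hence
\begin{equation}\label{eq:pisier}
\|\Gamma f'(S)\|\le C\|f\|_\D.
\end{equation}
We show that a row of small holes along the unit circle restricts the functions of positive real part so much that the complement of the holes is a spectral set for a multiple of $T_t$.

\begin{lemma}\label{lem:accretive}
For each $B$ there is $t>0$ such that $\re h(T_t)\ge0$ whenever $h$ and $k$ are holomorphic near $\overline\D$ and $0<\re h\le|k|\le B\re h$ on $\overline\D$.
\end{lemma}

\begin{proof}
Let $g'=h'/k$. The function $v=\log(|k|/\re h)$ takes values in $[0,\log B]$, and its Laplacian is $|h'|^2/(\re h)^2\ge|g'|^2$. So $4v-|g-g(a)|^2$ is subharmonic for each $a\in\D$, and the Poisson integral of $|g-g(a)|^2$ at $a$ is at most $4\log B$. Thus the BMO norm of $g$ is bounded in terms of $B$.

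By Fefferman's theorem \cite[Ch.~VI]{Gar}, $g$ differs by a constant from $g_1+ig_2$, where the $g_j$ are holomorphic in $\D$ and $|\re g_j|\le C_B$. Now $g_j'=(e^{g_j})'e^{-g_j}$. Applying \eqref{eq:pisier} to $e^{g_j(rz)}$ and letting $r\to1$ shows that $\|\Gamma g'(S)\|\le C_B$.

Since $\Gamma S=S^*\Gamma$,
\[
\Gamma h'(S)=k^{1/2}(S^*)\,\Gamma g'(S)\,k^{1/2}(S).
\]
Put $P=\re\ip{h(S)\xi}\xi$ and $P'=\re\ip{h(S^*)\xi'}{\xi'}$. Integrating $|k|\le B\re h$ over the circle gives $\|k^{1/2}(S)\xi\|^2\le BP$ and $\|k^{1/2}(S^*)^*\xi'\|^2\le BP'$. So the form of $\re h(T_t)$ at $\xi'\oplus\xi$ is at least $P+P'-tBC_B\sqrt{PP'}$. This is nonnegative for small $t$.
\end{proof}

For $n\ge10$, let $Y_n$ be the Riemann sphere with the open disks of radius $1/n$ about the $n$th roots of unity removed. Let $X_n$ be its image under $\Phi(z)=1/(n(z-1))$. Thus $X_n$ is $\overline\D$ with $n-1$ disks removed.

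\begin{proposition}\label{prop:grow}
$\kappa(X_n)\to\infty$.
\end{proposition}

\begin{proof}
Put $s=1-2/n$. Let $h$ be rational, with no poles on $Y_n$ and with $\re h>0$ there. If $|z|=s$, then $z$ is joined to $1/\bar z$ by a path of length at most $C/n$ which passes midway between two holes and stays at distance at least $1/n$ from all of them. On this path $|h'|\le2n\re h$. Hence $|h(1/\bar z)-h(z)|\le C\re h(z)$.

The function
\[
k(z)=h(z)+\overline{h(1/\bar z)}
\]
is holomorphic near $s\overline\D$, and $|k|\ge\re k\ge\re h$ there. We have just seen that $|k|\le B\re h$ for $|z|=s$, with $B$ absolute. By subharmonicity the same holds for $|z|\le s$. Lemma~\ref{lem:accretive} gives $t$, independent of $n$, with $\re h(sT_t)\ge0$. By the Cayley transform, $Y_n$ is a spectral set for $sT_t$, and so $X_n$ is one for $\Phi(sT_t)$.

Let $F$ be a matrix polynomial of degree at most $n$ with $\|F\|_\D\le1$. On $Y_n$ we have $\|F(z)\|\le\max(1,|z|^n)\le C|1-z^n|$. Applying the definition of $\kappa$ to $F/(1-z^n)$ gives
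\[
\|F(sT_t)\|\le C\kappa(X_n)\|I-s^nT_t^n\|\le C\kappa(X_n).
\]
If $\kappa(X_n)$ were bounded along a subsequence, $T_t$ would be completely polynomially bounded. By Paulsen's theorem it would be similar to a contraction, which it is not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
We first check that $E=\C\setminus X_n$ has the following property, with an absolute $c>0$:
\begin{itemize}
\item[$(*)$] for $w\in E$ and $r>0$, the set $E\cap D(w,r)$ meets some line in length at least $cr$.
\end{itemize}
This is clear if $|w|>1$ or $r>3$. Otherwise $w=\Phi(y)$, with $y$ in a hole other than $D(1,1/n)$. For $r'\le|y-1|/2$, the part of $D(y,r')$ covered by holes contains a disk of radius $cr'$ if $r'\le20/n$, and a subset of the unit circle of length $cr'$ if $r'>20/n$. The map $\Phi$ has bounded distortion on $D(y,|y-1|/2)$ and takes the circle to a line. This gives $(*)$ for $r\le|w|$, and hence, with a smaller $c$, for $r\le10|w|$.

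Suppose $10|w|<r\le3$. The numbers $|\Phi(e^{2\pi ij/n})|$, $1\le j\le n/2$, decrease from at least $1/(2\pi)$ to at most $2|w|$, with successive ratios at least $1/2$. So there is $w'\in E$ with $r/20\le|w'|\le r/4$. The previous case applies to $D(w',|w'|)\subset D(w,r)$.

Now put
\[
X=\{0\}\cup\bigcup_{n\ge10}(2^{-n}+2^{-n-3}X_n).
\]
Its complement also satisfies $(*)$. Indeed, if $w\in\overline D(2^{-n},2^{-n-3})$ and $r\le2^{-n-2}$, then $D(w,r)$ meets only the $n$th piece. In all other cases, at least half of the vertical segment of length $r$ leading from $w$ away from the real axis misses $X$. By $(*)$ and Lemma~\ref{lem:density}, $X$ satisfies $(M)$.

Each piece is open and closed in $X$, so by Runge's theorem $R(X_n)$ is a direct summand of $R(X)$. Hence $\kappa(X)\ge\kappa(X_n)$ for all $n$, and $\kappa(X)=\infty$ by Proposition~\ref{prop:grow}.
\end{proof}

\end{document}
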